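\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\zap}{z_{\mathrm{ap}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of global existence for the Euler--Korteweg equations with zero sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the compressible Euler--Korteweg equations in $\R^3$ near a constant state with $P'(\rho^*)=0$. Song constructed global irrotational flows that approach a prescribed free Schr\"odinger wave at the rate $t^{-3/2}$. We give a simpler proof of this theorem, under weaker assumptions. An explicit four-term corrector replaces the space-time resonance analysis, and one energy identity gives both existence and uniqueness.
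\end{abstract}

\section{Introduction}

An inviscid compressible fluid with internal capillarity is governed by the Euler--Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)
=\rho\nabla\big(\kappa(\rho)\Delta\rho+\frac12\kappa'(\rho)|\nabla\rho|^2\big).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$, defined for $t\ge0$ and $x\in\R^3$. The pressure $P$ and the capillarity $\kappa>0$ are given smooth functions on $(0,\infty)$. We consider irrotational flows that tend to a constant state $(\rho^*,0)$ at spatial infinity.

The local theory of \eqref{EK}, for an arbitrary pressure law, is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}. For quantum fluids, where $\rho\kappa(\rho)$ is constant, Antonelli and Marcati \cite{AM} obtained global weak solutions. When $P'(\rho^*)>0$, the linearized system is that of the Gross--Pitaevskii equation. Building on the work of Gustafson, Nakanishi and Tsai \cite{GNT}, Audiard and Haspot \cite{AH} proved that small irrotational data then give global solutions. Lifespan bounds in the same regime appear in \cite{A21,KTY}.

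A pressure law of Van der Waals type also has states with $P'(\rho^*)=0$. Near such a state, \eqref{EK} is a quasi-linear Schr\"odinger equation containing the three quadratic terms $z^2$, $\bar z^2$ and $|z|^2$. Song \cite{Song} solved its final data problem in three dimensions. That proof, the only one we know, estimates the second Picard iterate by the space-time resonance method of \cite{GMS} and paradifferential calculus. Our purpose is to prove the same theorem by more elementary means.

\subsection{Main results and strategy}

As in \cite{Song}, we normalize $\rho^*=1$ and $\kappa(1)=1$.

\begin{thm}\label{main}
Let $P'(1)=0$ and $s>\frac52$, and let $m$ be the odd integer with $s+1<m\le s+3$. There is $\ve_0=\ve_0(s,\kappa,P)>0$ with the following property. If $0<\ve\le\ve_0$ and $\varphi:\R^3\to\mathbb C$ satisfies
\begin{equation}\label{small}
\|\varphi\|_{H^{2m+4}}+\|\varphi\|_{\dot H^{-2}}+\big\||x|^2\varphi\big\|_{H^1}\le\ve,
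\end{equation}
then \eqref{EK} has a global solution with
\begin{gather}
\rho-1\in\mathcal C([0,\infty);H^{s+1}),\qquad u\in\mathcal C([0,\infty);H^s\cap\dot H^{-1}),\label{class}\\
\rho-1=\re\big(e^{it\Delta}\varphi+\Z\big),\qquad u=\nabla\im\big(e^{it\Delta}\varphi+\Z\big),\label{form}
\end{gather}
where, for all $t\ge0$,
\begin{equation}\label{decay}
\|\re\Z\|_{L^2}+\|\nabla\Z\|_{H^s}\lesssim\ve^2(1+t)^{-3/2},\qquad
\|\Z\|_{L^2}\lesssim\ve^2(1+t)^{-1/2}.
\end{equation}
It is the only solution that satisfies \eqref{class}, \eqref{form} and
\begin{equation}\label{uclass}
\|\re\Z\|_{L^2}+\|\Z\|_{\dot H^1\cap\dot H^s}=O(t^{-3/2})\qquad\text{as }t\to\infty.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{Song}, which assumes that
$\|\varphi\|_{H^{3s+7}\cap\dot H^{-2}\cap B^1_{1,1}}+\||x|^2\varphi\|_{H^1}$
is small and bounds the norms in \eqref{uclass} by $Ct^{-3/2}$. Indeed $2m+4\le3s+7$: for $s<3$ we have $m=5$, and for $s\ge3$ we have $2m+4\le2s+10$. Since $\rho\to1$ at infinity, \eqref{class} says that $(\nabla\rho,u)$ is continuous with values in $H^s\cap\dot H^{-1}$. At the endpoint $t=\infty$, the remainder $\Z$ tends to zero in $H^{s+1}$ by \eqref{decay}.
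\end{rem}

\begin{rem}
The normalization is no restriction. With $a_*=\sqrt{\rho^*\kappa(\rho^*)}$, the pair $(\rho/\rho^*,u/a_*)(t/a_*,x)$ solves a normalized system. In the original units the free wave is $e^{ia_*t\Delta}\varphi$, and its real part enters the density with the factor $\delta=\rho^*/a_*$. This is the constant $\delta$ of \cite{Song}.
\end{rem}

We now describe the proof. In a suitable complex unknown, \eqref{EK} reads $Sz=\N(z)$ with $S=\partial_t-i\Delta$. The free wave $z_1=e^{it\Delta}\varphi$ solves this equation up to an error of size $t^{-3/2}$, and we need an error of size $t^{-5/2}$. So it is enough to invert $S$ \emph{approximately} on the quadratic terms, and this can be done by hand.
\begin{itemize}
\item The identity $S(z_1^2)=-2i\nabla z_1\cdot\nabla z_1$ is exact, and $z_1\Delta z_1$ is close to $\nabla z_1\cdot\nabla z_1$.
\item The square $z_1^2$ almost solves $\partial_tf=\frac i2\Delta f$. Hence $S$ acts on $z_1^2$ and on $\bar z_1^2$ like a multiple of $\Delta$, and the resolvent $((1+t)^{-1}-\Delta)^{-1}$ removes both terms.
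\item The terms $|z_1|^2$ and $|\nabla z_1|^2$ vary slowly in $x$, so $S$ acts on them like $\partial_t$. Their corrector is a time integral. It decays slowly in $L^2$, but it is purely imaginary, and $\N(z)$ depends on $\im z$ only through its derivatives.
\end{itemize}
The errors are estimated in $L^2$ from the explicit kernel of $e^{it\Delta}$ and the fact that $H^2(\R^3)$ is an algebra. The Cauchy--Schwarz inequality then gives the higher norms. Next we prove one energy identity for differences, at odd integer orders. At order $m$ it gives uniform bounds, and at order $1$ it gives convergence and uniqueness. We need no Littlewood--Paley theory, Besov or Lorentz spaces, bilinear multipliers, resonance sets or Bona--Smith argument. The only result on \eqref{EK} that we quote is the local theory of \cite{BDD}, which \cite{Song} also uses.

Several ideas come from earlier work. From \cite{Song} we keep the plan of solving backwards from a large time around a second approximation. We also keep the observation that the real part of that approximation decays faster than its imaginary part, for which Song credits an idea of Hayashi and Naumkin. Explicit approximate solutions are classical for semilinear final data problems \cite{O91,MTT,HNST}, and approximate solutions were used for multi-solitons of \eqref{EK} in \cite{A20}. The identity for $S(z_1^2)$ is the quadratic part of the Hopf--Cole transform, compare \cite{O95}. Regularizing a small divisor by $1/t$ appears in \cite{GMS}. The unknown $z$ and the gauge weight in the energy come from \cite{BDD,AH}, and the estimate of order $1$ is a relative energy estimate in the spirit of \cite{GLT}. Our contribution is the corrector \eqref{z2} and the short argument that it allows.

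Section 2 fixes the notation, rewrites the system and states the energy lemma. The corrector is constructed in Section 3, the energy lemma is proved in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

Implicit constants in $\lesssim$ depend only on $s$, $\kappa$ and $P$. We write
\[
\tau=1+t,\qquad\langle x\rangle=(1+|x|^2)^{1/2},\qquad S=\partial_t-i\Delta .
\]
The dot product on $\mathbb C^3$ is bilinear, and $(\nabla f)^2=\nabla f\cdot\nabla f$. The Fourier transform $\mathcal Ff=\widehat f$ is unitary, and $\|f\|_{\dot H^\sigma}=\||\xi|^\sigma\widehat f\|_{L^2}$. Note that $m\ge5$.

We use two standard facts, see \cite[Chapter 2]{BCD}. First, for $\sigma\ge0$,
\begin{equation}\label{tame}
\|fh\|_{H^\sigma}\lesssim\|f\|_{L^\infty}\|h\|_{H^\sigma}+\|f\|_{H^\sigma}\|h\|_{L^\infty}.
\end{equation}
Second, if $\sigma>\frac32$ and $\chi$ is smooth near $0$ with $\chi(0)=0$, then $f\mapsto\chi(f)$ is Lipschitz from a small ball of real-valued $H^\sigma$ into $H^\sigma$.

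\subsection{Uniformly local Sobolev norms}

We measure coefficients in Kato's norms \cite{Kato}
\[
[f]_j=\sup_Q\|f\|_{H^j(Q)},
\]
where $Q$ runs over the unit cubes of the integer lattice.

\begin{lem}\label{ul}
Let $j\ge2$ be an integer. Then
\begin{gather}
\|f\|_{W^{j-2,\infty}}\lesssim[f]_j\lesssim\|f\|_{W^{j,6}},\qquad
[f]_j\lesssim\|\nabla f\|_{H^{j-1}}\quad\text{if }f\in H^j,\label{emb}\\
\|\partial^\gamma f\,\partial^\nu h\|_{L^2}\lesssim[f]_j\|h\|_{H^j}\quad\text{if }|\gamma|+|\nu|\le j.\label{prod}
\end{gather}
In particular $\|fh\|_{H^j}\lesssim[f]_j\|h\|_{H^j}$. Moreover $[fh]_j\lesssim[f]_j[h]_j$, and $[\chi(f)-\chi(0)]_j\lesssim[f]_j$ if $\chi$ is smooth near $0$, $f$ is real and $[f]_j$ is small.
\end{lem}

\begin{proof}
The bounds \eqref{emb} follow from $H^2(Q)\subset L^\infty(Q)$, $L^6(Q)\subset L^2(Q)$ and $\|f\|_{L^6}\lesssim\|\nabla f\|_{L^2}$. On each cube,
$\|\partial^\gamma f\,\partial^\nu h\|_{L^2(Q)}\lesssim\|f\|_{H^j(Q)}\|h\|_{H^j(Q)}$.
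Here we use $H^2(Q)\subset L^\infty(Q)$ if $\gamma$ or $\nu$ is zero, and $H^1(Q)\subset L^4(Q)$ otherwise. Squaring and summing over $Q$ gives \eqref{prod}. The last two claims are the usual product and composition estimates in $H^j(Q)$.
\end{proof}

\subsection{Reformulation and the energy lemma}

Following \cite{BDD}, define $\ell$, $a$ and $g$ by
\[
\ell=\mathcal L(\rho)=\int_1^\rho\sqrt{\frac{\kappa(r)}r}\,dr,\qquad
a(\ell)=\sqrt{\rho\kappa(\rho)},\qquad
g(\ell)=\int_1^\rho\frac{P'(r)}r\,dr .
\]
Then $\mathcal L'(1)=a(0)=1$, $g(0)=g'(0)=0$ and $\nabla\ell=a\nabla\rho/\rho$. Since
$\kappa\Delta\rho+\frac12\kappa'|\nabla\rho|^2=a\Delta\ell+\frac12|\nabla\ell|^2$, system \eqref{EK} becomes
\begin{equation}\label{lu}
\partial_t\ell+u\cdot\nabla\ell+a\dv u=0,\qquad
\partial_tu+u\cdot\nabla u=\nabla\big(a\Delta\ell+\tfrac12|\nabla\ell|^2-g\big).
\end{equation}
For $u=\nabla\psi$ and $z=\ell+i\psi$, these equations follow from
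\begin{equation}\label{NLS}
Sz=\N(z):=i\big(a(\re z)-1\big)\Delta z+\frac i2(\nabla z)^2-ig(\re z).
\end{equation}

\begin{rem}\label{pot}
Conversely, let $(\rho-1,u)\in\mathcal C(I;H^{\sigma+1}\times H^\sigma)$ solve \eqref{EK}, with $\sigma>\frac52$, and suppose that $u(t_0)=\nabla\psi_0$ with $\psi_0\in L^2$. By \eqref{lu}, the vorticity solves a homogeneous linear transport equation with Lipschitz velocity, so it vanishes on $I$. Therefore
\[
\psi=\psi_0+\int_{t_0}^t\big(a\Delta\ell+\tfrac12|\nabla\ell|^2-\tfrac12|u|^2-g\big)\,dt'
\]
satisfies $\nabla\psi=u$, and $z=\ell+i\psi\in\mathcal C(I;H^{\sigma+1})\cap\mathcal C^1(I;H^{\sigma-1})$ solves \eqref{NLS}.
\end{rem}

For two functions $z$ and $y$ with difference $w=z-y$, we have
\begin{equation}\label{diff}
\N(z)-\N(y)=i\big(a(\re z)-1\big)\Delta w+\frac i2\nabla(z+y)\cdot\nabla w+iB\re w,
\end{equation}
where
\[
B=\int_0^1\big(a'(\ell_\lambda)\Delta y-g'(\ell_\lambda)\big)\,d\lambda,\qquad\ell_\lambda=\re(y+\lambda w).
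\]
Only the real part of $w$ appears without a derivative. Because $g'(0)=0$, the coefficient $B$ is at least linear in $(y,w)$.

The following lemma is proved in Section 4.

\begin{lem}\label{energy}
There is $\eta>0$ such that the following holds for $n=2k+1\in\{1,m\}$. Let $z,y\in\mathcal C(I;H^{n+2})\cap\mathcal C^1(I;H^n)$ satisfy $Sz=\N(z)$ and $Sy=\N(y)+R$. Put $w=z-y$ and
\[
\Lambda_1=\|y\|_{W^{3,\infty}}+\|w\|_{W^{1,\infty}},\qquad
\Lambda_m=[y]_{m+2}+\|w\|_{H^m},
\]
and assume that $\Lambda_n\le\eta$ on $I$. With $\rho=\mathcal L^{-1}(\re z)$ and $a=a(\re z)$, the energy
\[
E_n=\int_{\R^3}\big(|w|^2+\rho a^{2k}|\nabla\Delta^kw|^2\big)\,dx
\]
is comparable to $\|w\|_{H^n}^2$, and
\begin{equation}\label{en}
|E_n'|\lesssim\Lambda_nE_n+\|R\|_{H^n}E_n^{1/2}.
\end{equation}
\end{lem}

\section{Estimates for the second approximation}

Assume \eqref{small} with $\ve$ small, and set
\[
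z_1=e^{it\Delta}\varphi,\qquad
D=z_1\Delta z_1-(\nabla z_1)^2-\frac{3i}{2\tau}z_1^2,\qquad
G=(\tau^{-1}-\Delta)^{-1},\qquad W=G(z_1^2).
\]
The symbol of $G$ is at most $\min(\tau,|\xi|^{-2})$. Separating $|\xi|\le1$ from $|\xi|>1$ for the second bound, we get
\begin{equation}\label{G}
\|Gf\|_{H^j}\le\tau\|f\|_{H^j},\qquad\|Gf\|_{H^j}\lesssim\|Gf\|_{L^2}+\|f\|_{H^j}.
\end{equation}
The next lemma contains all the dispersive information that we need.

\begin{lem}\label{free}
Let $f,h\in\{z_1,\partial_1z_1,\partial_2z_1,\partial_3z_1\}$. For all $t\ge0$,
\begin{align}
\|z_1\|_{W^{1,\infty}}\lesssim\ve\tau^{-3/2},\qquad[z_1]_{m+2}&\lesssim\ve\tau^{-1},\label{f1}\\
\|fh\|_{H^{2m+1}}+\|\bar fh\|_{H^{2m+1}}&\lesssim\ve^2\tau^{-3/2},\label{f2}\\
\|\Delta(\bar fh)\|_{L^2}+\|D\|_{L^2}&\lesssim\ve^2\tau^{-7/2},\label{f3}\\
\|\nabla(\bar fh)\|_{H^m}+\|D\|_{H^m}&\lesssim\ve^2\tau^{-5/2},\label{f4}\\
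\|W\|_{H^{m+2}}&\lesssim\ve^2\tau^{-3/2}.\label{f5}
\end{align}
\end{lem}

\begin{proof}
For $t\le1$ everything follows from $\|z_1\|_{H^{2m+4}}\le\ve$, so let $t\ge1$. Expanding the square in the kernel of $e^{it\Delta}$ gives the classical Dollard factorization $e^{it\Delta}=U_tA_t$, where
\[
U_tF(x)=(2it)^{-3/2}e^{i|x|^2/4t}F\Big(\frac x{2t}\Big),\qquad
A_t\phi=\mathcal F\big(e^{i|x|^2/4t}\phi\big).
\]
Both factors are unitary on $L^2$. By Plancherel's theorem,
\begin{equation}\label{A}
\|A_t\phi\|_{H^2}+t\|A_t\phi-\widehat\phi\|_{L^2}\lesssim\|\langle x\rangle^2\phi\|_{L^2}.
\end{equation}
By \eqref{small}, $\langle x\rangle^2\varphi$ and $\langle x\rangle^2\nabla\varphi$ are $O(\ve)$ in $L^2$. Hence $z_1=U_tV$, $f=U_tF$ and $h=U_tH$, where $V$, $F$ and $H$ are $O(\ve)$ in the algebra $H^2\subset L^\infty$, uniformly in $t$.

\smallskip
\emph{Proof of \eqref{f1} and \eqref{f2}.} The first bound in \eqref{f1} is now clear, and \eqref{f2} follows from it by \eqref{tame}. For $|\gamma|\le m+2$, Sobolev's inequality gives
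\[
2t\|\partial^\gamma z_1\|_{L^6}=\|A_t\partial^\gamma\varphi\|_{L^6}
\lesssim\|x\,\partial^\gamma\varphi\|_{L^2}
\lesssim\ve+\|\langle\xi\rangle^{m+2}\nabla\widehat\varphi\|_{L^2}.
\]
Let $\omega=\min(\langle\xi\rangle^{2m+4},M)$, so that $|\nabla\omega|\lesssim\omega$ uniformly in $M$. Then
\[
\int\omega|\nabla\widehat\varphi|^2\,d\xi
=-\int(\omega\Delta\widehat\varphi+\nabla\omega\cdot\nabla\widehat\varphi)\,\overline{\widehat\varphi}\,d\xi
\lesssim\|\widehat\varphi\|_{H^2}\|\varphi\|_{H^{2m+4}}\lesssim\ve^2 .
\]
Letting $M\to\infty$, we obtain $\|z_1\|_{W^{m+2,6}}\lesssim\ve/t$. By \eqref{emb}, this proves \eqref{f1}.

\smallskip
\emph{Proof of \eqref{f3}.} The phases cancel in $\bar fh=(2t)^{-3}(\bar FH)(x/2t)$, so
\[
\|\Delta(\bar fh)\|_{L^2}=(2t)^{-7/2}\|\Delta(\bar FH)\|_{L^2}\lesssim\ve^2t^{-7/2}.
\]
Next write $z_1=e^{i\vartheta}p$, with $\vartheta=|x|^2/4t$ and $p=(2it)^{-3/2}V(x/2t)$. All terms containing $\nabla\vartheta$ cancel in
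\[
z_1\Delta z_1-(\nabla z_1)^2=i(\Delta\vartheta)z_1^2+e^{2i\vartheta}\big(p\Delta p-(\nabla p)^2\big).
\]
The last term has $L^2$ norm $(2t)^{-7/2}\|V\Delta V-(\nabla V)^2\|_{L^2}\lesssim\ve^2t^{-7/2}$. Since $\Delta\vartheta=\frac3{2t}=\frac3{2\tau}+O(t^{-2})$, the bound for $D$ follows from \eqref{f2}.

\smallskip
\emph{Proof of \eqref{f4}.} The Cauchy--Schwarz inequality in Fourier space gives
\[
\|\nabla(\bar fh)\|_{H^m}^2\lesssim\|\Delta(\bar fh)\|_{L^2}\|\bar fh\|_{H^{2m}},\qquad
\|D\|_{H^m}^2\lesssim\|D\|_{L^2}\|D\|_{H^{2m}}.
\]
Both products are $O(\ve^4t^{-5})$ by \eqref{f2} and \eqref{f3}. To bound $\|D\|_{H^{2m}}$ by \eqref{f2}, write $z_1\Delta z_1=\dv(z_1\nabla z_1)-(\nabla z_1)^2$.

\smallskip
\emph{Proof of \eqref{f5}.} Define $\Phi$ by $\widehat\Phi(\xi)=\widehat\varphi(\xi/2)^2$. Then
\[
\|\langle x\rangle^2\Phi\|_{L^2}\lesssim\|\widehat\varphi\|_{H^2}^2\lesssim\ve^2,\qquad
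\|\Phi\|_{\dot H^{-2}}\lesssim\|\widehat\varphi\|_{L^\infty}\|\varphi\|_{\dot H^{-2}}\lesssim\ve^2 .
\]
This is our only use of $\varphi\in\dot H^{-2}$. The definition of $U_t$ gives the identity
\[
(U_t\widehat\varphi)^2=(4it)^{-3/2}U_{t/2}\widehat\Phi .
\]
By \eqref{A}, $\|z_1-U_t\widehat\varphi\|_{L^2}\lesssim\ve/t$ and $\|e^{it\Delta/2}\Phi-U_{t/2}\widehat\Phi\|_{L^2}\lesssim\ve^2/t$. Also $\|z_1+U_t\widehat\varphi\|_{L^\infty}\lesssim\ve t^{-3/2}$. Therefore
\[
\big\|z_1^2-(4it)^{-3/2}e^{it\Delta/2}\Phi\big\|_{L^2}\lesssim\ve^2t^{-5/2}.
\]
We bound the symbol of $G$ by $|\xi|^{-2}$ on the main term and by $\tau$ on the error:
\[
\|W\|_{L^2}\lesssim t^{-3/2}\|\Phi\|_{\dot H^{-2}}+\tau\,\ve^2t^{-5/2}\lesssim\ve^2t^{-3/2}.
\]
Now \eqref{G} and \eqref{f2} give \eqref{f5}.
\end{proof}

Let $\alpha=a'(0)$ and $\beta=\frac12g''(0)$, and define the real-valued functions
\[
q=\frac12\big(\alpha|\nabla z_1|^2+\beta|z_1|^2\big),\qquad
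\theta(t)=\int_t^\infty e^{\Delta}q(t')\,dt'.
\]
Here $e^\Delta$ is the fixed smoothing operator with symbol $e^{-|\xi|^2}$. Our corrector is
\begin{equation}\label{z2}
z_2=-\frac{1+\alpha}4z_1^2-\frac\beta2W-\frac\beta6\overline W+i\theta .
\end{equation}

\begin{prop}\label{app}
The function $\zap=z_1+z_2$ belongs to $\mathcal C^1([0,\infty);H^{m+2})$. For all $t\ge0$,
\begin{gather}
\|\re z_2\|_{L^2}+\|\nabla z_2\|_{H^{m+1}}\lesssim\ve^2\tau^{-3/2},\qquad
\|z_2\|_{L^2}\lesssim\ve^2\tau^{-1/2},\label{a1}\\
[\zap]_{m+2}\lesssim\ve\tau^{-1},\qquad
\|S\zap-\N(\zap)\|_{H^m}\lesssim\ve^2\tau^{-5/2}.\label{a2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{f2}--\eqref{f4}, $\|\nabla^jq\|_{L^2}\lesssim\ve^2\tau^{-3/2-j}$ for $j=0,1,2$. As $e^\Delta$ maps $L^2$ to $H^{m+2}$,
\begin{equation}\label{theta}
\|\nabla^j\theta\|_{H^{m+2}}\lesssim\ve^2\tau^{-1/2-j},\qquad j=0,1,2.
\end{equation}
Since $\theta$ is real, \eqref{a1} follows from \eqref{f2}, \eqref{f5} and \eqref{theta}. The bound for $[\zap]_{m+2}$ then follows from \eqref{emb} and \eqref{f1}. The regularity in time is clear, because $z_1\in\mathcal C^1([0,\infty);H^{2m+2})$.

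Write $f\equiv h$ if $\|f-h\|_{H^m}\lesssim\ve^2\tau^{-5/2}$. Since $Sz_1=0$, it remains to show that $\N(\zap)\equiv Sz_2$.

\smallskip
\emph{Computation of $\N(\zap)$.} Formula \eqref{diff} for the pair $(\zap,z_1)$ and Lemma \ref{ul} give
\[
\|\N(\zap)-\N(z_1)\|_{H^m}
\lesssim\big([\zap]_{m+2}+[z_1]_{m+2}\big)\big(\|\re z_2\|_{L^2}+\|\nabla z_2\|_{H^{m+1}}\big)
\lesssim\ve^3\tau^{-5/2}.
\]
Put $r=\re z_1$. By Taylor's formula there are smooth functions $a_2$ and $g_3$ such that
\[
\N(z_1)=i\alpha r\Delta z_1+\frac i2(\nabla z_1)^2-i\beta r^2+ir^2\big(a_2(r)\Delta z_1-g_3(r)r\big).
\]
The $H^m$ norm of the last term is at most $C\|r^2\|_{H^m}[z_1]_{m+2}\lesssim\ve^3\tau^{-5/2}$. By \eqref{f2} and \eqref{f4},
\[
z_1\Delta z_1\equiv(\nabla z_1)^2,\qquad
\bar z_1\Delta z_1=\dv(\bar z_1\nabla z_1)-|\nabla z_1|^2\equiv-|\nabla z_1|^2 .
\]
Substituting $r=\frac12(z_1+\bar z_1)$, we obtain
\begin{equation}\label{Nap}
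\N(\zap)\equiv\frac{i(1+\alpha)}2(\nabla z_1)^2-\frac{i\beta}4z_1^2-\frac{i\beta}4\bar z_1^2-iq .
\end{equation}

\emph{Computation of $Sz_2$.} From $\partial_tz_1=i\Delta z_1$ we get the exact identities
\begin{equation}\label{S1}
S(z_1^2)=-2i(\nabla z_1)^2,\qquad
\Big(\partial_t-\frac i2\Delta\Big)(z_1^2)=iD-\frac3{2\tau}z_1^2 .
\end{equation}
Since $\partial_tG=\tau^{-2}G^2$, the second identity gives
\[
\Big(\partial_t-\frac i2\Delta\Big)W=iGD-\frac3{2\tau}W+\tau^{-2}GW .
\]
By \eqref{G} and \eqref{f3}--\eqref{f5}, the $H^m$ norm of the right side is at most a constant times
\[
\tau\|D\|_{L^2}+\|D\|_{H^m}+\tau^{-1}\|W\|_{H^m}\lesssim\ve^2\tau^{-5/2}.
\]
Moreover $\Delta W=\tau^{-1}W-z_1^2\equiv-z_1^2$. Hence $\partial_tW\equiv-\frac i2z_1^2$, and
\begin{equation}\label{S2}
SW\equiv\frac i2z_1^2,\qquad S\overline W\equiv\frac{3i}2\bar z_1^2 .
\end{equation}
Finally, $1-e^{-|\xi|^2}\le|\xi|$ and \eqref{f4} give $e^\Delta q\equiv q$. By \eqref{theta},
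\begin{equation}\label{S3}
S(i\theta)=-ie^\Delta q+\Delta\theta\equiv-iq .
\end{equation}
By \eqref{S1}--\eqref{S3}, $S$ maps the four terms of \eqref{z2} to the four terms of \eqref{Nap}, up to $\equiv$.
\end{proof}

\section{Proof of Lemma \ref{energy}}

Write $\ell=\re z$ and $u=\nabla\im z$. By \eqref{emb}, $\Lambda_1\lesssim\Lambda_m$. So for small $\eta$ both $\rho$ and $a$ lie in $[\frac12,2]$, and $E_n$ is comparable to $\|w\|_{H^n}^2$. By \eqref{diff},
\begin{equation}\label{w}
\partial_tw=ia\Delta w+\frac i2\nabla(z+y)\cdot\nabla w+iB\re w-R .
\end{equation}
The chain rule, Lemma \ref{ul} and $g'(0)=0$ give
\begin{equation}\label{coef}
\|(z,a-1,B)\|_{W^{1,\infty}}\lesssim\Lambda_1,\qquad\text{and}\qquad
[(z,a-1,B)]_m\lesssim\Lambda_m\quad\text{if }n=m.
\end{equation}

\subsection{$L^2$ estimates}

Multiply \eqref{w} by $\bar w$, integrate and take the real part. An integration by parts gives
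$\re\int ia\Delta w\,\bar w=-\re\int i\bar w\,\nabla a\cdot\nabla w$. Hence \eqref{coef} yields
\begin{equation}\label{L2}
\Big|\frac d{dt}\|w\|_{L^2}^2\Big|\lesssim\Lambda_1\|w\|_{H^1}^2+\|R\|_{L^2}\|w\|_{L^2}.
\end{equation}

\subsection{High order Sobolev estimates}

Since $\nabla(z+y)\cdot\nabla w=(\nabla z)^2-(\nabla y)^2$, the gradient of \eqref{w} is
\[
\partial_t\nabla w=i\nabla(a\Delta w)+i(\nabla z\cdot\nabla)\nabla w+J_0,\qquad
J_0=i(\nabla^2y)\nabla w+i\nabla(B\re w)-\nabla R .
\]
Apply $\Delta^k$ and set $X=\nabla\Delta^kw\in\mathcal C(I;H^2)\cap\mathcal C^1(I;L^2)$. The Leibniz rule gives
\begin{equation}\label{X}
\partial_tX=i\nabla(a\dv X)+i\big((\nabla z+2k\nabla a)\cdot\nabla\big)X+J,\qquad J=\Delta^kJ_0+J_1 .
\end{equation}
If $n=1$, then $J_1=0$. If $n=m$, the components of $J_1$ are linear combinations of products
\[
\partial^\gamma a\,\partial^\nu w,\quad\partial^\gamma z\,\partial^\nu w,\qquad
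|\gamma|\ge2,\quad|\nu|\ge2,\quad|\gamma|+|\nu|=m+2 .
\]
In both cases
\begin{equation}\label{J}
\|J\|_{L^2}\lesssim\Lambda_n\|w\|_{H^n}+\|R\|_{H^n}.
\end{equation}
For $n=1$ this is immediate from \eqref{coef}. For $n=m$, Lemma \ref{ul} and \eqref{coef} bound $J_0$ in $H^{m-1}$. To bound $J_1$, apply \eqref{prod} with $j=m-2$ to the second derivatives of $a$ or $z$ and of $w$.

Now put $\mu=\rho a^{2k}$ and $b=\ell+2ka$, so that $\nabla b=a\nabla\mu/\mu$ and $i(\nabla z+2k\nabla a)=i\nabla b-u$. Because $X$ is a gradient,
\[
(\nabla b\cdot\nabla)X=\nabla(\nabla b\cdot X)-(\nabla^2b)X .
\]
Thus \eqref{X} can be written as
\[
\partial_tX+(u\cdot\nabla)X=i\nabla\Big(\frac a\mu\dv(\mu X)\Big)-i(\nabla^2b)X+J .
\]
Take the dot product with $\mu\overline X$ and integrate. The first two terms on the right give
\[
-i\int\frac a\mu|\dv(\mu X)|^2\,dx-i\int\mu\,(\nabla^2b)X\cdot\overline X\,dx .
\]
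This is purely imaginary, since $\nabla^2b$ is real and symmetric. The real part is therefore
\begin{equation}\label{id}
\frac d{dt}\int\mu|X|^2\,dx=\int\big(\partial_t\mu+\dv(\mu u)\big)|X|^2\,dx+2\re\int\mu J\cdot\overline X\,dx .
\end{equation}
The real part of \eqref{NLS} is the first equation of \eqref{lu}, that is, the conservation of mass. It gives
\[
\partial_t\mu+\dv(\mu u)=-2k\,\mu\,a'(\ell)\dv u .
\]
This vanishes if $n=1$, and is $O(\Lambda_m)$ in $L^\infty$ if $n=m$. Now \eqref{L2}, \eqref{J} and \eqref{id} give \eqref{en}. \qed

\section{Proof of Theorem \ref{main}}

We use the local theory of \cite{BDD}, with a weakened form of its continuation criterion; see also the statements in \cite[Section 1]{AH}. It applies in both time directions, since \eqref{EK} is invariant under $(t,u)\mapsto(-t,-u)$.

\begin{lem}[Benzoni-Gavage, Danchin and Descombes]\label{local}
Let $\sigma>\frac52$ and $(\rho_0-1,u_0)\in H^{\sigma+1}\times H^\sigma$, with $\inf\rho_0>0$ and $u_0$ irrotational. On some interval $I$ around the initial time, \eqref{EK} has a unique solution with these data such that $\rho>0$ and
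\[
(\rho-1,u)\in\mathcal C(I;H^{\sigma+1}\times H^\sigma)\cap\mathcal C^1(I;H^{\sigma-1}\times H^{\sigma-2}).
\]
It extends past a finite endpoint of $I$ if, up to that endpoint, $\rho$ stays in a compact subset of $(0,\infty)$ and $\|\rho\|_{W^{2,\infty}}+\|u\|_{W^{1,\infty}}$ stays bounded.
\end{lem}

\noindent\emph{Step 1: uniform bounds.} Fix $T>0$. By Lemma \ref{local} with $\sigma=m+1$ and Remark \ref{pot}, equation \eqref{NLS} has a maximal solution $z^T$, continuous in $H^{m+2}$, with $z^T(T)=\zap(T)$. Let $w=z^T-\zap$.

Consider an interval $[t_1,T]\subset[0,T]$ on which $z^T$ exists and $\|w\|_{H^m}\le\ve\tau^{-1}$. There $\Lambda_m\lesssim\ve\tau^{-1}$ by \eqref{a2}. For small $\ve$, Lemma \ref{energy} with $y=\zap$ and Young's inequality give
\[
-E_m'\le C\ve\tau^{-1}E_m+C\ve^2\tau^{-5/2}E_m^{1/2}\le\tau^{-1}E_m+C\ve^4\tau^{-4}.
\]
Thus $-(\tau E_m)'\lesssim\ve^4\tau^{-3}$. Since $E_m(T)=0$, integration gives $E_m\lesssim\ve^4\tau^{-3}$. Using \eqref{emb} and $m\ge5$, we get
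\begin{equation}\label{unif}
\|z^T-\zap\|_{H^m}\lesssim\ve^2\tau^{-3/2},\qquad\|z^T\|_{W^{3,\infty}}\lesssim\ve\tau^{-1}.
\end{equation}
For small $\ve$, the first bound strictly improves the assumption on $w$, and the second verifies the continuation criterion. By continuity, $z^T$ exists on $[0,T]$ and satisfies \eqref{unif} there, uniformly in $T$.

\medskip
\noindent\emph{Step 2: convergence.} Apply Lemma \ref{energy} with $n=1$ and $R=0$ to two solutions of \eqref{NLS}. If $\Lambda_1\le\eta_1\tau^{-1}$ on $[t,T]$, where $\eta_1>0$ is a small constant independent of $\ve$, then $|E_1'|\le E_1/(2\tau)$. So $\tau^{1/2}E_1$ is nondecreasing, and the difference $w$ of the two solutions satisfies
\begin{equation}\label{stab}
\|w(t)\|_{H^1}\lesssim(1+T)^{1/4}\|w(T)\|_{H^1}.
\end{equation}
By \eqref{unif}, this applies to $z^{T'}$ and $z^T$ for $T'>T$. As $z^T(T)=\zap(T)$, we obtain
\[
\sup_{0\le t\le T}\|z^{T'}(t)-z^T(t)\|_{H^1}\lesssim\ve^2(1+T)^{-5/4}.
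\]
Interpolate with the $H^m$ bound, recalling that $s+1<m$. It follows that $z^T$ converges in $H^{s+1}$ as $T\to\infty$, uniformly on bounded time intervals. The limit $z\in\mathcal C([0,\infty);H^{s+1})$ solves \eqref{NLS}, and by weak lower semicontinuity it satisfies \eqref{unif}.

\medskip
\noindent\emph{Step 3: scattering.} Put $\ell=\re z$, $\rho=\mathcal L^{-1}(\ell)$ and $u=\nabla\im z$. This is a solution of \eqref{EK} in the class \eqref{class}, and \eqref{form} holds with
\[
\Z=z_2+(z-\zap)+(\rho-1-\ell).
\]
Since $\mathcal L'(1)=1$, we have $\rho-1-\ell=\ell\chi(\ell)$ with $\chi$ smooth and $\chi(0)=0$. By \eqref{tame}, \eqref{f1}, \eqref{a1} and \eqref{unif},
\[
\|\rho-1-\ell\|_{H^m}\lesssim\|\ell\|_{L^\infty}\|\ell\|_{H^m}\lesssim\ve^2\tau^{-3/2}.
\]
Together with \eqref{a1} and \eqref{unif}, this proves \eqref{decay}.

\medskip
\noindent\emph{Step 4: uniqueness.} Let $(\tilde\rho,\tilde u)$ be another solution satisfying \eqref{class}, \eqref{form} and \eqref{uclass}. The constants in $O(\cdot)$ below may depend on it. As $\tilde u(0)$ is a gradient in $\dot H^{-1}$, it has a potential in $L^2$. So Remark \ref{pot} gives a corresponding solution $\tilde z\in\mathcal C([0,\infty);H^{s+1})$ of \eqref{NLS}. Let $w=\tilde z-z$.

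By \eqref{uclass}, $\|\tilde\rho-\rho\|_{H^s}+\|\tilde u-u\|_{H^{s-1}}=O(t^{-3/2})$. Since $\re w=\mathcal L(\tilde\rho)-\mathcal L(\rho)$ and $\nabla\im w=\tilde u-u$, it follows that
\[
\|\re w\|_{L^2}+\|\nabla w\|_{H^{s-1}}=O(t^{-3/2}).
\]
As $s-1>\frac32$, Sobolev's inequalities give $\|w\|_{L^6}+\|w\|_{W^{1,\infty}}=O(t^{-3/2})$. By \eqref{diff}, for large $t$,
\[
\|\partial_tw\|_{L^2}\lesssim\|\nabla w\|_{H^1}+\|\re w\|_{L^2}=O(t^{-3/2}).
\]
Hence $w(t)$ converges in $L^2$ at the rate $t^{-1/2}$. The limit is zero because $w(t)\to0$ in $L^6$. Thus $\|w(T)\|_{H^1}=O(T^{-1/2})$.

Now let $\tilde z$ and $z$ play the roles of $z$ and $y$ in Lemma \ref{energy} with $n=1$. Both are regular enough, since $s+1>3$. By \eqref{unif}, there is $t_0$ such that
\[
\Lambda_1\le C\ve\tau^{-1}+O(t^{-3/2})\le\eta_1\tau^{-1}\qquad\text{for }t\ge t_0.
\]
Letting $T\to\infty$ in \eqref{stab} gives $w(t)=0$ for all $t\ge t_0$. The uniqueness in Lemma \ref{local}, with $\sigma=s$, then gives $(\tilde\rho,\tilde u)=(\rho,u)$ on $[0,t_0]$ as well. \qed

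\end{document}
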